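\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\shrink}{shrink}
\newcommand{\Prune}{\textit{Prune}}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Maximum Matchings in Low-Density Intersection Graphs\\ by Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ objects in the plane with density $\rho$, and a subgraph $G$ of their intersection graph. Bonnet, Cabello, and Mulzer proved that, given the objects, $O(\rho^{3\omega/2}n^{\omega/2})$ time suffices to find a maximum matching of $G$ with high probability. Here $\omega>2$ is any feasible exponent for matrix multiplication. We give a short proof of their theorem, which also lowers the bound to $O(\rho^{\omega/2}n^{\omega/2})$.

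The algorithm visits each edge once and deletes it if the rank of the Tutte matrix stays the same. The edges that survive form the matching. Separators let us carry out all the rank tests on small matrices, during one traversal of a binary tree.
\end{abstract}

\section{Introduction}

Consider a family $\UU$ of $n$ compact, connected objects in the plane. Its \DEF{intersection graph} $G_\UU$ has one vertex per object, and two objects are adjacent when they share a point. The \DEF{density} of $\UU$ is the least $\rho$ such that every set $X\subseteq\RR^2$ meets at most $\rho$ objects whose diameter is at least that of $X$. Throughout, $\omega>2$ is a constant for which $k\times k$ matrices can be multiplied with $O(k^\omega)$ operations.

The main theorem of Bonnet, Cabello, and Mulzer~\cite[Theorem~7]{BCM} gives a randomized algorithm that finds a maximum matching in any subgraph of $G_\UU$ in $O(\rho^{3\omega/2}n^{\omega/2})$ time. We prove this theorem by a simpler argument, under the same assumptions and with the smaller bound $O((\rho n)^{\omega/2})$.

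\paragraph*{Earlier algorithms.}
The proof in~\cite{BCM} adapts the algorithm of Mucha and Sankowski~\cite{MS} for planar graphs, as extended by Yuster and Zwick~\cite{YZ}. That algorithm eliminates the rows of a matrix in an order fixed by separators, and therefore has to avoid zero pivots. For this reason the Tutte matrix $A$ is replaced by $AA^T$. To keep the separators of $AA^T$ small, vertices are first split until all degrees are bounded. The problem is then reduced to perfect matching, and the matching is extracted from submatrices of $A^{-1}$. For these last two steps, \cite{BCM} relies on the proofs in~\cite{MS}.

A recent preprint of OpenAI~\cite{OpenAI} states a randomized $(n+m)^{1+o(1)}$-time algorithm for arbitrary graphs with $m$ edges. Since $m=O(\rho n)$ in our setting, this is asymptotically faster than both bounds above. That route to the theorem requires solving the general matching problem first, and we make no use of it. Our aim is a short and complete proof.

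\paragraph*{Matching by edge deletion.}
Go through the edges in any order, and delete an edge whenever this does not decrease the size of a maximum matching. What remains is a maximum matching, and each decision is a comparison of two ranks. To make the comparisons fast, we put the edges at the leaves of a binary tree, so that the edges below a node of depth $i$ share only $O(\sqrt{\rho n/2^i})$ vertices with the other edges. For the purpose of comparing ranks, a set of edges that shares $b$ vertices with the rest can be replaced by a $2b\times 2b$ matrix. Hence a node of depth $i$ costs $O((\rho n/2^i)^{\omega/2})$ time, and the root dominates the total.

Table~\ref{tb:compare} shows which parts of the earlier proof disappear. We quote three standard results, on which the earlier proof also depends: a separator theorem, the rank formula for the Tutte matrix, and dense Gaussian elimination in matrix multiplication time. Everything else is proved here.

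\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
issue & proof in~\cite{BCM} & this proof\\ \hline\hline
large degrees & vertex splits & no treatment needed\\ \hline
no perfect matching & separate reduction & no treatment needed\\ \hline
zero pivots & elimination on $AA^T$ & keep a few extra rows\\ \hline
choosing the edges & compute and eliminate parts of $A^{-1}$ & compare two ranks\\ \hline
running time & analysis of nested dissection & geometric series\\ \hline
constructing $G_\UU$ & two plane sweeps & one test per leaf\\ \hline
\end{tabular}
\caption{The two proofs side by side.}
\label{tb:compare}
\end{table}

\paragraph*{Origin of the ideas.}
Deleting dispensable edges during a recursion over blocks of the adjacency matrix is the strategy of Harvey's $O(n^\omega)$-time algorithm~\cite{Harvey}, which maintains an inverse matrix. Bentert, Heeger, and Koana~\cite{BHK} adapted it to graphs of small vertex integrity. Assadi, Khanna, Li, and Tannen~\cite{AKLT} showed that a Tutte matrix with few terminals can be compressed to a small matrix that preserves ranks up to a fixed offset; Lemma~\ref{le:shrink} is a skew-symmetric version of their compression. Related eliminations for singular matrices of small treewidth are due to Fomin et al.~\cite{FLPSW} and Solomonik~\cite{Solomonik}. Halving a piece and its boundary simultaneously with two cuts follows Bhatt and Leighton~\cite{BL}. Keeping small substitutes for subgraphs in a separator hierarchy is the principle of the sparsification technique of Eppstein et al.~\cite{EGIS}. Our contribution is the combination: if both the inside and the outside of every subtree are compressed, then ranks alone produce the matching.

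\paragraph*{Organization.}
Section~\ref{sec:basics} fixes the model and states the three quoted results. Section~\ref{sec:main} contains the proof: first the tree, then the small matrices, and finally the algorithm.

\section{Basics of separators and Tutte matrices}
\label{sec:basics}

\paragraph*{Input and model of computation.}
We keep the conventions of~\cite{BCM}. The objects have constant description complexity, and a geometric primitive on $O(1)$ objects, such as an intersection test, takes constant time. The density $\rho$ is available to the algorithm. Matrices have entries in $\ZZ_p$, for a prime $p$ with $n^4\le p\le 2n^4$, and field operations have unit cost.

Let $G=(V,E)$ be the input graph. Discarding objects does not increase the density, so we may assume that $V=\UU$. We also assume that $n\ge2$. If $G$ is $G_\UU$, or its bipartite or $k$-partite version for a given coloring of the objects, then we can test adjacency in constant time without having a list of the edges. Otherwise $E$ is given as a list. We sort it once, and then an adjacency test takes $O(\log n)$ time.

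\paragraph*{Separators.}
The density enters only through the following result.

\begin{theorem}[Har-Peled and Quanrud~{\cite[Lemma~2.21]{HQ}}]
\label{thm:separator}
There are constants $c>0$ and $0<\alpha<1$ with the following property. Given $s$ planar objects of density at most $\rho$, one can compute in $O(s)$ expected time a circle that meets at most $c\sqrt{\rho s}$ of the objects and has at most $\alpha s$ of them strictly on each side.
\end{theorem}

An object that misses the circle lies on one side of it, because it is connected. Objects on opposite sides are not adjacent.

\paragraph*{Tutte matrices.}
For $F\subseteq E$, let $\nu(F)$ be the size of a largest matching contained in $F$. Number the vertices, and give each edge $e$ a value $a_e\in\ZZ_p$. The \DEF{Tutte matrix} $A(F)$ is the $V\times V$ matrix that has $a_e$ at position $(x,y)$ and $-a_e$ at position $(y,x)$, for each $e=xy\in F$ with $x<y$, and zeros elsewhere. Lov\'asz's rank formula, together with the Schwartz--Zippel lemma, gives the following.

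\begin{theorem}[Lov\'asz~\cite{Lovasz}; see also~\cite{RV}]
\label{thm:tutte}
Fix $F\subseteq E$. If the values $a_e$ are independent and uniformly random, then $\rank A(F)=2\nu(F)$ with probability at least $1-n/p$.
\end{theorem}

We write $M[P,Q]$ for the submatrix of $M$ with rows $P$ and columns $Q$. A \DEF{row basis} is the index set of a maximal linearly independent set of rows.

\begin{theorem}[Bunch and Hopcroft~\cite{BH}; Ibarra, Moran, and Hui~\cite{IMH}]
\label{thm:dense}
For a matrix over a field with at most $k$ rows and columns, $O(k^\omega)$ operations suffice to compute the rank, a row basis, and the inverse if there is one.
\end{theorem}

\section{Maximum matching by edge deletion}
\label{sec:main}

For $F\subseteq E$, let $V(F)$ be the set of endpoints of the edges in $F$. The \DEF{boundary} of $F$ is
\[
	\partial F~=~V(F)\cap V(E\setminus F).
\]
Thus $F$ and $E\setminus F$ have the same boundary.

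\subsection{Bisections and edge trees}

We first turn Theorem~\ref{thm:separator} into a separator that halves two sets at once.

\begin{lemma}
\label{le:bisect}
Let $C=2+2c/(1-\sqrt\alpha)$. Given disjoint sets $W,B\subseteq V$ with $s$ vertices in total, we can partition $W\cup B$ into sets $L,Z,R$ in $O(1+s\log n)$ expected time so that
\begin{itemize}
\item[(i)] no edge joins $L$ and $R$;
\item[(ii)] $|Z|\le C\sqrt{\rho s}$;
\item[(iii)] each of $L$ and $R$ contains at most half of $W$ and at most half of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
After moving at most two vertices to $Z$, we may assume that $|W|$ and $|B|$ are even. This accounts for the term $2$ in $C$.

Arrange $W\cup B$ in a sequence as follows. Apply Theorem~\ref{thm:separator}, and list first the objects inside the circle, then those that meet it, and then those outside. Arrange the first and the last group recursively. This takes $O(1+s\log n)$ expected time.

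Suppose we cut the sequence at some position. An edge across the cut either has an endpoint that meets the circle, or lies within the first or within the last group. At most one of these two groups is split by the cut. Following that group down the recursion, we collect at most
\[
	\sum_{j\ge0}c\sqrt{\rho\,\alpha^j s}~=~\frac{c\sqrt{\rho s}}{1-\sqrt\alpha}
\]
vertices that together touch all edges across the cut.

Now slide a window of length $s/2$ along the sequence. Its first and last positions are complementary, so one of them has at least $|B|/2$ vertices of $B$ and the other at most $|B|/2$. Each step changes this count by at most one. Hence some window contains exactly half of $B$, and therefore exactly half of $W$. Put into $Z$ the vertices collected for the cuts at the two ends of this window. Let $L$ and $R$ be the remaining vertices inside and outside the window, respectively.
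\end{proof}

An \DEF{edge tree} for $G$ is a complete binary tree in which every edge of $G$ is stored at exactly one leaf, and every leaf stores at most one edge. We write $E_t$ for the set of edges stored in the subtree of node $t$. In addition, each node $t$ carries a vertex set $B_t\supseteq\partial E_t$.

\begin{lemma}
\label{le:tree}
In $O(\rho n\log^2 n)$ expected time, we can construct an edge tree for $G$ with $O(\rho n)$ leaves, such that $|B_t|=O(\sqrt{\rho n/2^i})$ for each node $t$ of depth $i$.
\end{lemma}

\begin{proof}
Set $n_i=n/2^i$ and $b_i=7C\sqrt{\rho n_i}$. Let $h\ge0$ be the first index with $n_h\le b_h$. For $i<h$ we have $n_i>49C^2\rho\ge2$, so $n_h\ge1$ and $h\le\log_2 n$.

\emph{Down to depth $h$.} Each node $t$ of depth $i\le h$ receives a \emph{piece} $W_t\cup B_t$, where $W_t$ and $B_t$ are disjoint, $|W_t|\le n_i$, and $|B_t|\le b_i$. At the root, $W_t=V$ and $B_t=\emptyset$. If $i<h$, we apply Lemma~\ref{le:bisect} to $W_t$ and $B_t$, and we give the children $u,v$ of $t$ the sets
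\[
	W_u=W_t\cap L,\quad B_u=(B_t\cap L)\cup Z,\qquad
	W_v=W_t\cap R,\quad B_v=(B_t\cap R)\cup Z.
\]
Then $|W_u|,|W_v|\le n_{i+1}$. The piece of $t$ has at most $n_i+b_i\le2n_i$ vertices, and thus
\[
	|B_u|,|B_v|~\le~\frac{b_i}{2}+C\sqrt{2\rho n_i}
	~=~\Bigl(\frac12+\frac{\sqrt2}{7}\Bigr)b_i
	~\le~\frac{b_i}{\sqrt2}~=~b_{i+1}.
\]
The pieces of the children are $L\cup Z$ and $R\cup Z$. By induction, two properties hold at each depth $i\le h$: every edge has both endpoints in some piece, and a vertex of $W_t$ lies in no other piece of that depth.

\emph{Below depth $h$.} Let $q$ be the power of two with $2b_h\le q<4b_h$. A piece of depth $h$ has at most $q$ vertices. Use them to label the rows and also the columns of a $q\times q$ table, leaving the surplus rows and columns unlabeled. Continue the tree by halving the table, alternately along rows and along columns, until single cells remain. The cells are the leaves, and there are $2^hq^2=O(\rho n)$ of them. A node $t$ of depth $h+j$, $j\ge1$, is a block with at most $q/2^{\lfloor j/2\rfloor}=O(b_{h+j})$ rows and columns. We let $B_t$ be the set of their labels.

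\emph{Storing the edges.} For each cell, test whether its two labels are adjacent in $G$. Every edge is found at least once; in particular, $|E|=O(\rho n)$. We sort the edges found and store each one at just one of its cells.

It remains to check that $\partial E_t\subseteq B_t$. Below depth $h$, we even have $V(E_t)\subseteq B_t$. Down to depth $h$, the set $V(E_t)$ is contained in the piece of $t$. Thus a vertex of $\partial E_t$ lies in the piece of $t$ and in another piece of the same depth. It cannot be in $W_t$, so it is in $B_t$.

Each of the first $h$ levels takes $O(n\log n)$ expected time. The sets $B_t$ have total size $O(\sum_i2^ib_i)=O(\rho n)$, as the deepest level dominates the sum. The adjacency tests and the sorting take $O(\rho n\log n)$ time.
\end{proof}

\subsection{Sketches}

A $V\times V$ matrix is \DEF{supported on} $X\subseteq V$ if all its nonzero entries lie in $X\times X$. The \DEF{size} of a skew-symmetric matrix is its number of nonzero rows. We store a matrix of size $k$ as a $k\times k$ array, together with the names of the rows.

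Fix arbitrary values $a_e$, where zero is allowed. A \DEF{sketch} of $F\subseteq E$ is a skew-symmetric matrix $S$ supported on $V(F)$ such that
\[
	\rank\bigl(A(F)+D\bigr)-\rank(S+D)
\]
is the same number for all matrices $D$ supported on $V(E\setminus F)$. For example, $A(F)$ is a sketch of $F$. Whether $S$ is a sketch of $F$ does not depend on the values of the edges outside $F$. We show that sketches can be added and shrunk.

\begin{lemma}
\label{le:add}
If $S_1$ and $S_2$ are sketches of disjoint sets $F_1$ and $F_2$, then $S_1+S_2$ is a sketch of $F_1\cup F_2$.
\end{lemma}

\begin{proof}
The sum is skew-symmetric and supported on $V(F_1\cup F_2)$. Let $D$ be supported on $V(E\setminus(F_1\cup F_2))$. Then $A(F_2)+D$ is supported on $V(E\setminus F_1)$, and $S_1+D$ is supported on $V(E\setminus F_2)$. Hence each of the two steps
\[
	A(F_1)+A(F_2)+D~\longrightarrow~S_1+A(F_2)+D~\longrightarrow~S_1+S_2+D
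\]
changes the rank by an amount that does not depend on $D$.
\end{proof}

\begin{lemma}
\label{le:shrink}
Given a sketch $M$ of $F$ of size $k$ and a set $B\supseteq\partial F$, we can compute in $O((k+|B|)^\omega)$ time a sketch $\shrink(M,B)$ of $F$ of size at most $2|B|$.
\end{lemma}

\begin{proof}
Let $I$ be the set of vertices outside $B$ whose row in $M$ is nonzero. Let $D$ be any matrix supported on $V(E\setminus F)$. Since $I\subseteq V(F)\setminus\partial F$, the rows and columns of $D$ indexed by $I$ are zero. We remove most of $I$ in two steps, neither of which depends on $D$.

First, take a row basis $P$ of $M[I,I]$. By skew-symmetry, the columns indexed by $P$ span all columns of $M[I,I]$. So $\rank M[P,P]=\rank M[P,I]=|P|$, and we can form the Schur complement
\[
	N~=~M-M[V,P]\,M[P,P]^{-1}M[P,V].
\]
(If $P$ is empty, then $N=M$.) The matrix $N$ is skew-symmetric, and each zero row of $M$ is a zero row of $N$. As $M+D$ agrees with $M$ in the rows and columns indexed by $P$, block elimination with the pivot $M[P,P]$ gives
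\[
	\rank(M+D)~=~|P|+\rank(N+D).
\]
The same elimination within $M[I,I]$ gives $|P|=\rank M[I,I]=|P|+\rank N[I,I]$. Therefore $N[I,I]=0$.

Second, take a row basis $Q\subseteq I$ of $N[I,V]$. This submatrix vanishes outside the columns indexed by $B$, so $|Q|\le|B|$. In $N+D$, each row indexed by $I\setminus Q$ is a linear combination of the rows indexed by $Q$. By the skew-symmetry of $N$, the same holds for the columns. We can thus set first these rows and then these columns to zero without changing the rank. The result is $S+D$, where $S$ is $N$ with the rows and columns indexed by $I\setminus Q$ set to zero.

The matrix $S$ is skew-symmetric and supported on $V(F)\cap(B\cup Q)$, and it satisfies $\rank(M+D)=|P|+\rank(S+D)$ for all $D$ as above. Hence $S$ is a sketch of $F$ of size at most $2|B|$. It is computed with two row bases, one inversion, and two products, so Theorem~\ref{thm:dense} gives the time bound.
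\end{proof}

\subsection{The algorithm}

Take the edge tree of Lemma~\ref{le:tree}, and order the edges by their leaves from left to right. The \DEF{greedy process} starts with $H=E$. It considers each edge $e$ in turn, and removes $e$ from $H$ if $\nu(H\setminus\{e\})=\nu(H)$.

\begin{lemma}
\label{le:greedy}
At the end of the greedy process, $H$ is a maximum matching of $G$.
\end{lemma}

\begin{proof}
Since $\nu(H)$ never changes, the final set $H$ contains a maximum matching $H^*$ of $G$. When an edge $e\notin H^*$ was considered, $H\setminus\{e\}$ contained $H^*$, so $e$ was removed.
\end{proof}

\paragraph*{From matching sizes to ranks.}
Choose the values $a_e$ independently and uniformly at random. To \DEF{delete} an edge $e$ means to set $a_e=0$; the sets $E$, $E_t$, and $B_t$ never change. Sketches always refer to the current values.

We first compute a sketch $S_t$ of $E_t$ for each node $t$, from the bottom up. At a leaf we take $S_t=A(E_t)$, and at a node with children $u,v$ we take $S_t=\shrink(S_u+S_v,B_t)$. Then we call $\Prune(\text{root},0)$, shown in Figure~\ref{fig:prune}, and output the edges that were not deleted.

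\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.85\textwidth}
\smallskip
\textbf{Algorithm} $\Prune(t,\bar S)$\hfill($\bar S$ is a sketch of $E\setminus E_t$)

\smallskip
\begin{tabular}{rl}
1.& \textbf{if} $t$ has a left child $u$ and a right child $v$ \textbf{then}\\
2.& \qquad $\Prune\bigl(u,\ \shrink(\bar S+S_v,\,B_u)\bigr)$\\
3.& \qquad $\Prune\bigl(v,\ \shrink(\bar S+S_u,\,B_v)\bigr)$\\
4.& \qquad $S_t\gets\shrink(S_u+S_v,\,B_t)$\\
5.& \textbf{else if} $t$ stores an edge $e$ and $\rank\bigl(\bar S+A(\{e\})\bigr)=\rank\bar S$ \textbf{then}\\
6.& \qquad delete $e$ and set $S_t\gets0$
\end{tabular}
\smallskip
\end{minipage}}
\caption{The traversal. Line 3 uses $S_u$ as updated by the call in line 2.}
\label{fig:prune}
\end{figure}

\begin{lemma}
\label{le:prune}
Suppose that $\Prune(t,\bar S)$ is called when $\bar S$ is a sketch of $E\setminus E_t$, and $S_{t'}$ is a sketch of $E_{t'}$ for each node $t'$ in the subtree of $t$. Then the call considers the edges of $E_t$ in order, and it deletes an edge exactly when this leaves $\rank A(E)$ unchanged. On return, $S_t$ is a sketch of $E_t$.
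\end{lemma}

\begin{proof}
We use induction on the height of $t$. There is nothing to show for an empty leaf. If $t$ is a leaf that stores $e$, we apply the definition of a sketch to $\bar S$, once with $D=A(\{e\})$ and once with $D=0$. This yields
\[
	\rank A(E)-\rank A(E\setminus\{e\})~=~\rank\bigl(\bar S+A(\{e\})\bigr)-\rank\bar S,
\]
so line 5 performs the right test. If $e$ is deleted, then $S_t=0=A(E_t)$.

Now let $t$ have children $u$ and $v$. The set $E\setminus E_u$ is the disjoint union of $E\setminus E_t$ and $E_v$, and its boundary lies in $B_u$. By Lemmas~\ref{le:add} and~\ref{le:shrink}, line 2 passes a sketch of $E\setminus E_u$. By induction, this call handles $E_u$ correctly and brings $S_u$ up to date. It changes no value outside $E_u$, so $\bar S$ and the sketches in the subtree of $v$ remain valid. The same reasoning then applies to line 3. Finally, line 4 produces a sketch of $E_t$, again by the two lemmas.
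\end{proof}

The zero matrix is a sketch of the empty set, so Lemma~\ref{le:prune} applies to the call at the root.

\paragraph*{Probability of error.}
Once the tree is fixed, the greedy process is deterministic. It evaluates $\nu$ on at most $|E|+1\le n^2$ sets, namely $E$ and one set $H\setminus\{e\}$ for each edge $e$. These sets do not depend on the random values. By Theorem~\ref{thm:tutte} and the union bound, with probability at least $1-n^3/p\ge1-1/n$, the initial values satisfy $\rank A(F)=2\nu(F)$ for each such set $F$.

Assume that this event occurs. At any moment, the current matrix $A(E)$ is the Tutte matrix of the undeleted edges with their initial values. By Lemma~\ref{le:prune} and induction over the edges, the algorithm makes the same decisions as the greedy process. By Lemma~\ref{le:greedy}, it outputs a maximum matching.

\paragraph*{Running time.}
At a node of depth $i$ we perform $O(1)$ additions, shrinking steps, and rank computations. By Lemmas~\ref{le:tree} and~\ref{le:shrink}, all matrices and sets involved have size $O(\sqrt{\rho n/2^i})$. This also covers the matrices of size at most $2$ at the leaves, because $2^i=O(\rho n)$. Since $\omega>2$, the total over all nodes is
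\[
	\sum_{i\ge0}2^i\cdot O\Bigl(\bigl(\rho n/2^i\bigr)^{\omega/2}\Bigr)
	~=~O\bigl((\rho n)^{\omega/2}\bigr)\cdot\sum_{i\ge0}2^{-i(\omega/2-1)}
	~=~O\bigl((\rho n)^{\omega/2}\bigr).
\]
The bound for constructing the tree holds only in expectation. To obtain a worst-case bound, we restart the construction whenever it exceeds twice that bound, and we allow $\lceil\log_2n\rceil$ attempts. This takes $O(\rho n\log^3n)=O((\rho n)^{\omega/2})$ time. By Markov's inequality, all attempts fail with probability at most $1/n$. If they do, or if the undeleted edges do not form a matching, we return the empty matching. We have proved the following.

\begin{theorem}
\label{thm:main}
Let $\UU$ be a family of $n$ objects in the plane with density $\rho$, and let $G$ be a subgraph of $G_\UU$. From $\UU$ and $G$, one can compute in $O((\rho n)^{\omega/2})$ time a matching of $G$ that is maximum with probability at least $1-2/n$. If $G$ is $G_\UU$, or its bipartite or $k$-partite version for a given coloring, then the edges of $G$ need not be part of the input.
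\end{theorem}

Since $\rho\ge1$, this contains~\cite[Theorem~7]{BCM}. For any fixed integer $d\ge1$, the error probability drops to $2n^{-d}$ if we take $n^{d+3}\le p\le2n^{d+3}$ and allow $d\lceil\log_2n\rceil$ attempts.

\section{Conclusion}

Greedy edge deletion, guided only by ranks, finds a maximum matching in a low-density intersection graph in $O((\rho n)^{\omega/2})$ time. The geometry serves only to supply separators and adjacency tests. With the planar separator theorem in place of Theorem~\ref{thm:separator}, the same proof therefore gives the $O(n^{\omega/2})$ bound of Mucha and Sankowski~\cite{MS} for planar graphs.

We have not revisited the second part of~\cite{BCM}, which reduces several classes of dense intersection graphs to the case of low density. It uses the main theorem as a black box, so Theorem~\ref{thm:main} can be substituted there. For disks with radii in $[1,\Psi]$, the reduction yields density $O(\Psi^8)$, and the term $\Psi^{12\omega}n^{\omega/2}$ in the running time becomes $\Psi^{4\omega}n^{\omega/2}$.

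\begin{thebibliography}{99}\small

\bibitem{AKLT}
S.~Assadi, S.~Khanna, Y.~Li, and V.~Tannen.
Dynamic sketching for graph optimization problems with applications to cut-preserving sketches.
In \emph{Proc.\ FSTTCS}, 2015. arXiv:1510.03252.

\bibitem{BHK}
M.~Bentert, K.~Heeger, and T.~Koana.
Fully polynomial-time algorithms parameterized by vertex integrity using fast matrix multiplication.
In \emph{Proc.\ ESA}, 2023. arXiv:2403.01839.

\bibitem{BL}
S.~N. Bhatt and F.~T. Leighton.
A framework for solving VLSI graph layout problems.
\emph{J. Comput.\ System Sci.}, 28(2):300--343, 1984.

\bibitem{BCM}
\'E.~Bonnet, S.~Cabello, and W.~Mulzer.
Maximum matchings in geometric intersection graphs.
arXiv:1910.02123. Preliminary version in \emph{Proc.\ 37th STACS}, 31:1--31:17, 2020.

\bibitem{BH}
J.~R. Bunch and J.~E. Hopcroft.
Triangular factorization and inversion by fast matrix multiplication.
\emph{Math.\ Comp.}, 28:231--236, 1974.

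\bibitem{EGIS}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and T.~H. Spencer.
Separator based sparsification I: Planarity testing and minimum spanning trees.
\emph{J. Comput.\ System Sci.}, 52(1):3--27, 1996.

\bibitem{FLPSW}
F.~V. Fomin, D.~Lokshtanov, M.~Pilipczuk, S.~Saurabh, and M.~Wrochna.
Fully polynomial-time parameterized computations for graphs and matrices of low treewidth.
\emph{ACM Trans.\ Algorithms}, 14(3), 2018. arXiv:1511.01379.

\bibitem{HQ}
S.~Har-Peled and K.~Quanrud.
Approximation algorithms for polynomial-expansion and low-density graphs.
\emph{SIAM J. Comput.}, 46(6):1712--1744, 2017.

\bibitem{Harvey}
N.~J.~A. Harvey.
Algebraic algorithms for matching and matroid problems.
\emph{SIAM J. Comput.}, 39(2):679--702, 2009.

\bibitem{IMH}
O.~H. Ibarra, S.~Moran, and R.~Hui.
A generalization of the fast LUP matrix decomposition algorithm and applications.
\emph{J. Algorithms}, 3(1):45--56, 1982.

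\bibitem{Lovasz}
L.~Lov\'asz.
On determinants, matchings, and random algorithms.
In \emph{Proc.\ FCT}, 565--574, 1979.

\bibitem{MS}
M.~Mucha and P.~Sankowski.
Maximum matchings in planar graphs via Gaussian elimination.
\emph{Algorithmica}, 45:3--20, 2006.

\bibitem{OpenAI}
OpenAI.
Almost-linear-time maximum-cardinality matching in general graphs.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{RV}
M.~O. Rabin and V.~V. Vazirani.
Maximum matchings in general graphs through randomization.
\emph{J. Algorithms}, 10(4):557--567, 1989.

\bibitem{Solomonik}
E.~Solomonik.
Sparse LDL, LU, and inverse butterfly factorization via tree decomposition.
arXiv:2504.20305, 2025.

\bibitem{YZ}
R.~Yuster and U.~Zwick.
Maximum matching in graphs with an excluded minor.
In \emph{Proc.\ 18th SODA}, 2007.

\end{thebibliography}

\end{document}
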